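\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\title{Kazhdan--Lusztig polynomials of almost all elements\\ of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.}\\
We prove a product formula for the Kazhdan--Lusztig basis of every irreducible Coxeter group of finite rank which is neither finite nor affine. For almost all $w$ of length $n$ it writes $C_w$, up to an explicit scalar, as a product of basis elements of length $O(\log n)$. As a consequence, in every Coxeter group of finite rank and for almost all $w$, all the polynomials $P_{u,w}$ have a combinatorial interpretation which can be verified in polynomial time.

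\section{Introduction}
Kazhdan and Lusztig \cite{KL79} attached a polynomial $P_{u,w}(q)$ to each pair of elements of a Coxeter group $W$. These polynomials are the coordinates of a distinguished basis $\{C_w\}$ of the Hecke algebra, and for Weyl groups they record the local intersection cohomology of Schubert varieties \cite{KL80}. Elias and Williamson \cite{EW} proved that their coefficients are always nonnegative. To say what these coefficients count is a long-standing problem (see \cite{Brenti}).

Answers are known for special elements, such as $321$-hexagon-avoiding permutations \cite{BW}, and for special groups, such as the universal ones \cite{Dyer}. For groups whose Coxeter graph is a tree, Mongelli \cite{Mongelli} found product formulas for the boolean elements of Marietti \cite{Marietti}. They also cover the parabolic polynomials of Deodhar \cite{Deodhar87} and the intersection homology Poincar\'e polynomials. A group of finite rank, however, has only finitely many boolean elements. Factorizations of another kind occur in the lowest two-sided cell. They were obtained for affine Weyl groups by Xi \cite{Xi94} (see also \cite{Blasiak}), for complete Coxeter graphs by Xie \cite{Xie}, and in rank three by Gao \cite{Gao}. The last two papers, which also study the multiplication in the based ring of that cell, are the closest to the present one.

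We show here that a product formula holds for a typical element, whatever the Coxeter graph. Every irreducible Coxeter group of finite rank which is neither finite nor affine contains an element $m$ such that $C_w$ splits at each occurrence of $m$ in a reduced word of $w$, no matter what precedes and follows it (Theorem \ref{T:product}). Almost every element of length $n$ contains $m$ at intervals of length $O(\log n)$ (Theorem \ref{T:generic}). For such $w$ and for \emph{all} $u$ we obtain a rule for $P_{u,w}$ without cancellation. It is a combinatorial interpretation in the precise sense of \cite{Pak}: it counts objects of polynomial size which can be recognized in polynomial time. In word-hyperbolic groups these polynomials can even be computed in polynomial time (Theorem \ref{T:rule}).

This does not settle the interpretation problem in full. A set of elements of density zero is left out, and all constants depend on $W$, so nothing follows for the symmetric groups as a family. Positivity is used, not reproved. The proof also depends on the sharp bound for Lusztig's $a$-function, recently established by Hu and Xue \cite{HX} after work of Chen and Hu \cite{CH}.

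Section \ref{S:def} fixes notation and states the results that we quote. Section \ref{S:prel} contains lemmas on the finite parabolic subgroups with the most reflections. In Section \ref{S:main} we state and prove the product formula. In Section \ref{S:generic} we show that it applies to almost all elements and derive the interpretation. Section \ref{S:poincare} treats Poincar\'e polynomials.

\section{Definitions, notation and preliminaries}\label{S:def}
Our reference for Coxeter groups is \cite{BB}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $l$ is the length, $\epsilon$ the identity, $\le$ the Bruhat order, and $D_L(w)$, $D_R(w)$ are the descent sets of $w$. We call $W$ \emph{indefinite} if it is irreducible and neither finite nor affine. For $J\subseteq S$ we let $W_J$ be the parabolic subgroup, $w_J$ its longest element when it is finite, and
$$W^J:=\{w\mid D_R(w)\cap J=\emptyset\},\qquad {}^JW:=\{w\mid D_L(w)\cap J=\emptyset\}.$$
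A product of elements of $W$ is written with dots only when the lengths add. If $w=x\cdot y\cdot z$ then $x$ is a \emph{prefix}, $y$ a \emph{factor} and $z$ a \emph{suffix} of $w$.

Let $V$ be the geometric representation, with bilinear form $B$, simple roots $\alpha_s$ and root system $\Phi=\Phi^+\sqcup\Phi^-$. We write $\Phi_J$ for the roots of $W_J$ and set $N(w):=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. Parts a) and b) below can be found in \cite[\S4.5, \S4.7]{BB} and \cite{BrH}, and part c) in \cite{Deodhar82} and \cite[\S3.1]{Krammer}.

\begin{proposition}\label{P:roots}
\begin{enumerate}
\item[a)] On $\Phi\times\Phi$ the form $B$ takes only finitely many values in $[-1,1]$.
\item[b)] Two distinct reflections $s_\alpha,s_\beta$ generate a finite group if and only if $|B(\alpha,\beta)|<1$. If $|B(\alpha,\beta)|\ge1$, one of the four pairs of signs of $(w^{-1}\alpha,w^{-1}\beta)$ occurs for no $w\in W$.
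\item[c)] If $W_K$ is irreducible and infinite, its normalizer is $W_{K\cup K^\perp}$, where $K^\perp$ is the set of generators outside $K$ which commute with all of $K$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:zariski}
Let $W$ be indefinite. Given finitely many roots $\beta_i$, nonzero linear forms $\lambda_i$ on $V$ and finite sets $A_i\subset\mathbb R$, there is $w\in W$ with $\lambda_i(w\beta_i)\notin A_i$ for all $i$.
\end{proposition}
\begin{proof}
By a theorem of Benoist and de la Harpe \cite{BdlH}, $W$ is Zariski dense in the group $G$ of isometries of $B$ which fix its kernel pointwise. Over $\mathbb C$ the identity component $G^0$ is transitive on the quadric $B(x,x)=1$, which lies in no affine hyperplane. So each condition defines a nonempty open subset of the irreducible variety $G^0$, and $W\cap G^0$ meets their intersection.
\end{proof}

Let $q=v^{-2}$ and $\xi=v^{-1}-v$. The Hecke algebra $\HH$ over $\Z[v^{\pm1}]$ has the basis $\{H_w\}$, with $H_{x\cdot y}=H_xH_y$ and $H_s^2=1+\xi H_s$. Put $\mathcal L=\sum_w\Z[v]H_w$. The Kazhdan--Lusztig element
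$$C_w=\sum_{u\le w}v^{l(w)-l(u)}P_{u,w}(q)H_u$$
is the unique bar-invariant element of $H_w+v\mathcal L$. We write $[H_z]h$ for the coefficient of $H_z$ in $h$, and call $z$ a \emph{term} of $h$ if this coefficient is nonzero. The next result was conjectured by Dyer and proved by Gobet \cite{Gobet} using \cite{EW}.

\begin{proposition}\label{P:gobet}
For all $x,g,z\in W$ we have $[H_z](H_xC_g)\in\N[v^{\pm1}]$.
\end{proposition}

Write $H_xH_y=\sum_zf_{x,y,z}H_z$. Then $f_{x,y,z}\in\N[\xi]$, and its degree, always taken in $\xi$, is at most $l(x)$. We have $H_xH_y\equiv H_{xy}$ modulo $\xi$, with equality only if the lengths add. The following are also standard:
\begin{equation}\label{E:f}
f_{x,y,z}=f_{x^{-1},z,y}=f_{z,y^{-1},x},\qquad f_{x,y,z}\ne0\ \Rightarrow\ xy\le z.
\end{equation}

Let $\nu$ be the maximum of $l(w_J)$ over the finite $W_J$. We call $J$ \emph{full} if $W_J$ is finite and $l(w_J)=\nu$. Descent sets generate finite groups, so a descent set which contains a full set is equal to it.

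\begin{proposition}[Hu and Xue \cite{HX}]\label{P:bound}
For all $x,y,z\in W$ we have $\deg f_{x,y,z}\le\nu$.
\end{proposition}

Let $\gamma_{x,y,z}\in\N$ be the coefficient of $\xi^\nu$ in $f_{x,y,z}$. The rule $t_xt_y=\sum_z\gamma_{x,y,z}t_z$ defines an associative ring. We declare the $t_w$ orthonormal. By (\ref{E:f}), multiplication by $t_{x^{-1}}$ on either side is adjoint to multiplication by $t_x$ on that side. A product $t_xt_y$ of norm one is a single basis element.

Let $\Omega$ be the set of elements of $a$-value $\nu$. By Proposition \ref{P:bound}, $\gamma_{x,y,z}$ is also the coefficient of $v^{-\nu}C_z$ in $C_xC_y$. Hence the $t_w$ with $w\in\Omega$ multiply as in Lusztig's asymptotic ring, and all other products vanish. Lusztig's properties P1--P15 hold by \cite[Chap.~15]{Lusztig}, \cite{EW} and boundedness. We need the following consequences (see \cite[Chap.~14, 18]{Lusztig}).

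\begin{proposition}\label{P:lusztig}
\begin{enumerate}
\item[a)] The set $\Omega=\Omega^{-1}$ is a union of left cells, and it contains every element having a factor $w_J$ with $J$ full.
\item[b)] Each left cell $\Gamma\subseteq\Omega$ contains an element $d$ such that $t_yt_d=t_y$ for $y\in\Gamma$ and $t_yt_d=0$ for $y\notin\Gamma$. For $y\in\Gamma$ the coefficient of $t_d$ in $t_{y^{-1}}t_y$ is $1$.
\item[c)] If $t_xt_y\ne0$ then $D_R(x)=D_L(y)$.
\end{enumerate}
\end{proposition}

\section{Preliminary results}\label{S:prel}
In this section $J$ denotes a full set and $\pi_J=v^{-\nu}\sum_{u\in W_J}v^{2l(u)}$. If $D_R(x)=D_L(y)=J$ we put $x*y:=xw_Jy$. The first two lemmas use Proposition \ref{P:bound} in the manner of \cite{Xi12} and \cite{Xie}.

\begin{lemma}\label{L:concat}
If $a\in W^J$ and $b\in{}^JW$ then $l(aw_Jb)=l(a)+\nu+l(b)$. If $D_R(x)=D_L(y)=J$ then $t_{x*y}$ occurs in $t_xt_y$, and $t_{w_J}t_y=t_y$.
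\end{lemma}
\begin{proof}
Write $H_{w_J}^2=\sum_{u\in W_J}c_uH_u$. By (\ref{E:f}) we have $\deg c_u\le l(u)$, and $c_{w_J}$ is monic of degree $\nu$. Now
$$H_{aw_J}H_{w_Jb}=\sum_uc_uH_aH_{ub},$$
without cancellation. By Proposition \ref{P:bound} all coefficients of $H_aH_{w_Jb}$ are constant, so the lengths add. The other assertions follow from the same formula.
\end{proof}

\begin{lemma}\label{L:satake}
If $D_R(x)=D_L(y)=J$ then $C_xC_y=\pi_J\sum_z\gamma_{x,y,z}C_z$.
\end{lemma}
\begin{proof}
We have $C_x\in\HH C_{w_J}$, $C_y\in C_{w_J}\HH$ and $C_{w_J}^2=\pi_JC_{w_J}$. So $h=C_xC_y/\pi_J$ is a bar-invariant element of $\HH$. By Proposition \ref{P:bound}, $v^\nu C_xC_y\in\sum_z\gamma_{x,y,z}H_z+v\mathcal L$. Since $v^\nu\pi_J\in1+v\Z[v]$, the same is true of $h$, and this determines $h$.
\end{proof}

A \emph{star} is a set $a\Phi_J\cap\Phi^+$ with $a\in W$ and $J$ full. It can be written as $a\Phi_J^+$ with $a\in W^J$.

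\begin{lemma}\label{L:star}
Let $a\in W^J$ and $w\in W$.
\begin{enumerate}
\item[a)] We have $a\Phi_J^+\subseteq N(w)$ if and only if $a\cdot w_J$ is a prefix of $w$.
\item[b)] The star $a\Phi_J^+$ determines $a$ and $J$.
\item[c)] If $w\alpha_s=\alpha_t$ for some $s,t\in S$, then $N(w)$ contains no star.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion in a) says that $J\subseteq D_L(a^{-1}w)$, so a) follows from Lemma \ref{L:concat}.

For b), suppose that $c\Phi_{J'}^+=\Phi_J^+$. Then $c\in{}^JW$ and $c\cdot w_{J'}=w_J\cdot c$. The left descent set of this element contains the disjoint sets $J$ and $D_L(c)$. Hence $c=\epsilon$ and $J=J'$.

For c), suppose that $w=a\cdot w_J\cdot b$. Since $tw=ws>w$, we have $t\cdot a\in W^J$ and $b\cdot s\in{}^JW$. Lemma \ref{L:concat} gives $l(tws)=l(w)+2$, while $tws=w$.
\end{proof}

We say that $y$ is \emph{primitive of type $J$} if $D_L(y)=J$ and $t_yt_{y^{-1}}=t_{w_J}$. The proof of the next lemma is modelled on the Bruhat--Tits fixed point theorem.

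\begin{lemma}\label{L:primitive}
Every $w\in\Omega$ has a primitive suffix.
\end{lemma}
\begin{proof}
We use the Davis complex with its CAT(0) metric \cite[Chap.~12]{Davis}. Its fundamental chamber $\Delta$ is compact, the stabilizer of a point of $\Delta$ is a finite standard parabolic subgroup, and closed half-spaces are convex. For $o,o_0\in\Delta$ we note two facts.
\begin{enumerate}
\item[(i)] If $x\le y$ then $\dist(o,xo_0)\le\dist(o,yo_0)$. Indeed, if $x=ty<y$ for a reflection $t$, the segment $[o,yo_0]$ meets the wall of $t$, and we can reflect its final part.
\item[(ii)] Each point of $[o,zo_0]$ lies in $u\Delta$ for a prefix $u$ of $z$. Indeed, take the shortest $u$ such that $u\Delta$ contains the point. The walls of $N(u)$ do not pass through the point and separate it from $\Delta$, so $N(u)\subseteq N(z)$ by convexity.
\end{enumerate}

Let $\Gamma$ be the left cell of $w$ and let $d$ be as in Proposition \ref{P:lusztig}. Fix $o_0\in\Delta$, and choose $y\in\Gamma$ and $o\in\Delta$ for which $\rho=\dist(o,yo_0)$ is minimal. Let $t_z$ occur in $t_yt_{y^{-1}}$, so that $\gamma_{z,y,y}\ne0$. We claim that $zo=o$. By (ii) the midpoint of $[o,zo]$ is $uo'$, with $o'\in\Delta$ and $z=u\cdot u'$.

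Let $n=\nu+1$. The polynomial
$$[H_y](H_zH_yH_d^n)=\sum_{y_0,\dots,y_n}f_{u',y,y_0}\Big(\prod_{i=1}^nf_{y_{i-1},d,y_i}\Big)f_{u,y_n,y}$$
has degree $(n+1)\nu$, because $t_y$ occurs in $t_zt_yt_d^n$. Choose a summand of this degree. It has $n+2$ factors of degree at most $\nu$, and $n>\nu$, so some $f_{y_{i-1},d,y_i}$ has degree $\nu$. Hence $y':=y_i$ lies in $\Gamma$.

The product of $[H_{y'}](H_{u'}H_yH_d^i)$ and $[H_y](H_uH_{y'}H_d^{n-i})$ contains the chosen summand. It equals
$$\sum_{x,x'}[H_x](H_yH_d^i)\ \big(f_{u',x,y'}f_{u,y',x'}\big)\ [H_y](H_{x'}H_d^{n-i}).$$
The middle factor is a summand of $f_{z,x,x'}$. So the three factors have degrees at most $i\nu$, $\nu$ and $(n-i)\nu$, and for some $x,x'$ all three bounds are attained. Proposition \ref{P:lusztig} b) forces $x=x'=y$. Thus $f_{u',y,y'}$ and $f_{u,y',y}$ are nonzero, and (\ref{E:f}) gives $u'^{-1}y'\le y$ and $uy'\le y$.

By (i) the point $uy'o_0$ is within $\rho$ of both $o$ and $zo$. If $zo\ne o$, the CAT(0) inequality gives $\dist(o',y'o_0)=\dist(uo',uy'o_0)<\rho$, against minimality. This proves the claim.

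Since $l(z)\ge\deg f_{z,y,y}=\nu$, the stabilizer of $o$ is $W_J$ with $J$ full, and $z=w_J$. Some coefficient of $t_yt_{y^{-1}}$ equals $1$, so $t_yt_{y^{-1}}=t_{w_J}$. Also $D_L(y)=J$ by Proposition \ref{P:lusztig} c). Thus $y$ is primitive.

Finally, $\|t_{y^{-1}}t_y\|^2=\langle t_y,t_{w_J}t_y\rangle=1$, so $t_{y^{-1}}t_y=t_d$. Then $\|t_wt_{y^{-1}}\|^2=\langle t_w,t_wt_d\rangle=1$, so $t_wt_{y^{-1}}=t_x$ for some $x$, and $t_xt_y=t_w$. Hence $D_R(x)=J$, and $w=x*y$ by Lemma \ref{L:concat}.
\end{proof}

For the rest of this section $W$ is indefinite.

\begin{lemma}\label{L:pingpong}
Let $D={}^JW$. There is $a\in W^J$ with $a(W\setminus D)\subseteq D$. If $\nu\ge2$, there are arbitrarily large finite sets of elements $c$ for which the sets $c(W\setminus D)$ are pairwise disjoint subsets of $D$.
\end{lemma}
\begin{proof}
By Propositions \ref{P:roots} a) and \ref{P:zariski} there is $a$ with $|B(a\alpha,\beta)|>1$ for all $\alpha,\beta\in\Phi_J$. We may take $a$ shortest in $W_JaW_J$. Let $s,t\in J$. For $x=\epsilon,\ t,\ as$ the signs of $(x^{-1}a\alpha_s,x^{-1}\alpha_t)$ are $(+,+)$, $(+,-)$, $(-,+)$. So $(-,-)$ never occurs, which is the first assertion.

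The sets $uD$ with $u\in W_J\setminus\{\epsilon\}$ are disjoint subsets of $W\setminus D$, and there are at least two of them if $\nu\ge2$. By induction on $k$, the elements $c=au_1au_2\cdots au_ka$ with $u_i\in W_J\setminus\{\epsilon\}$ have the required property.
\end{proof}

\begin{lemma}\label{L:lock}
Let $\nu\ge2$. There is a number $R$ with the following property. For every $x\in W$ there is $r$ with $l(r)\le R$ and $D_L(r)=D_R(r)=J$ such that all terms $z$ of $H_xH_r$ satisfy $D_R(z)=J$.
\end{lemma}
\begin{proof}
Call $z$ good if $D_R(z)=J$. We construct elements $r_0=w_J,r_1,r_2,\dots$ with both descent sets equal to $J$ and with $l(r_i)$ bounded independently of $x$. They will have the property that $\xi^i$ divides $f_{x,r_i,z}$ unless $z$ is good. By Proposition \ref{P:bound} we can then take $r=r_{\nu+1}$.

The product $H_xH_{r_i}$ has at most $2^{l(r_i)}$ terms. By Lemma \ref{L:pingpong} there is $c$, of length bounded in terms of $l(r_i)$, such that $c(W\setminus D)\subseteq D$ and such that $cD$ contains $\epsilon$ and the inverses of all these terms. Thus $c\in W^J$, $cw_J\in{}^JW$, and $zc\in W^J$ for each term $z$.

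Put $r_{i+1}=r_i\cdot c\cdot w_J$; the lengths add by Lemma \ref{L:concat}. For each term $z$ the element $zcw_J$ is good, and $H_zH_{cw_J}\equiv H_{zcw_J}$ modulo $\xi$. If $z$ is good this is an equality, again by Lemma \ref{L:concat}. So the coefficients of the terms which are not good gain a factor $\xi$.
\end{proof}

\begin{lemma}\label{L:approx}
Let $\nu\ge2$. There is a full set $J$ with the following property. For every finite $\Lambda\subseteq\Phi^+$ there are a primitive element $y$ of type $J$ and an element $c$ such that
\begin{equation}\label{E:approx}
N(c)\cap\Lambda=N(y)\cap\Lambda,\qquad c\Phi_J\cap\Lambda=\emptyset.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to find a sequence $(w_n)$ in $W$ with two properties.
\begin{enumerate}
\item[(A)] Each $N(w_n)$ contains a star, and only finitely many stars arise in this way.
\item[(B)] For each full $J$ and finite $\Lambda$, and for all large $n$, some $c$ satisfies (\ref{E:approx}) with $w_n$ in place of $y$.
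\end{enumerate}
Indeed, $w_n\in\Omega$ by (A), so $w_n=a_n\cdot y_n$ with $y_n$ primitive of some type $J_n$. By (A) and Lemma \ref{L:star} we may pass to a subsequence on which $a_n=a$ and $J_n=J$ are constant. Apply (B) to $(\pm a\Lambda)\cap\Phi^+$ and obtain $c'$. Then $y=y_n$ and $c=a^{-1}c'$ satisfy (\ref{E:approx}).

Let $K\subseteq S$ be minimal with $W_K$ infinite. Then $W_K$ is irreducible, and it acts on Euclidean or hyperbolic space of dimension $\#K-1$ with a compact simplex as fundamental domain \cite[\S6.9]{Davis}.

\smallskip
\emph{Case 1: $K\ne S$.} Put $T=K\cup K^\perp$. As $W$ is irreducible, $T\ne S$. We make three observations.

First, let $\beta\in\Phi\setminus\Phi_T$. We claim that the stabilizer of $\beta$ in $W_K$ is finite, and that only finitely many $\alpha\in\Phi_K$ satisfy $|B(\beta,\alpha)|<1$. We may assume that $\beta$ is positive and of minimal depth in its $W_K$-orbit. Then the form $f=-B(\beta,\,\cdot\,)$ on the span of $\Phi_K$ is nonnegative on $\Phi_K^+$. It is nonzero, since otherwise $s_\beta$ would centralize $W_K$, against Proposition \ref{P:roots} c). Its stabilizer is therefore a proper standard parabolic subgroup of $W_K$, and so it is finite. Thus $f$ lies in the interior of the Tits cone of $W_K$. Consequently there is $\eta>0$ such that $f(\alpha)\ge\eta\operatorname{ht}(\alpha)$ for all but finitely many $\alpha\in\Phi_K^+$, where $\operatorname{ht}$ is the sum of the coordinates. By Proposition \ref{P:roots} a) the height of a root grows at least linearly with its depth. So only finitely many positive roots have bounded height, and the claim follows.

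Second, there are distinct $k_1,k_2,\ldots\in W_K$ such that no $N(k_n)$ contains a star. If $\#K=2$ any elements will do, because $\nu\ge2$ and two distinct reflections of $W_K$ generate an infinite group. If $\#K\ge3$, a wall of the fundamental simplex is unbounded. So infinitely many elements of $W_K$ send a simple root to a simple root, and Lemma \ref{L:star} c) applies.

Third, for each full $J$ there is $e_J$ with $D_R(e_J)=J$ and $N(e_J)\cap\Phi_T=\emptyset$. By Proposition \ref{P:zariski}, applied to a coordinate outside $T$, there is $e$ with $e\Phi_J\cap\Phi_T=\emptyset$. Take $e$ shortest in $W_TeW_J$ and put $e_J=ew_J$.

Now fix a full set $J_0$, and let $z=e_{J_0}^{-1}$ and $w_n=z\cdot k_n$. The set $N(w_n)=N(z)\sqcup zN(k_n)$ contains the star $\Phi_{J_0}^+$. No star lies in $zN(k_n)$, since $z^{-1}$ would carry it to a star in $N(k_n)$. So every star in $N(w_n)$ contains a root $-z\beta$ with $\beta\in N(e_{J_0})$. Its roots $z\alpha$ with $\alpha\in N(k_n)$ satisfy $|B(\beta,\alpha)|<1$. By the first observation all these stars lie in one finite set, which proves (A).

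For (B) take $c=zk_ne_J$. The roots of $N(e_J)$ have finite stabilizers in $W_K$, so $\pm zk_nN(e_J)$ misses $\Lambda$ for large $n$. This set consists of the roots on which $c^{-1}$ and $w_n^{-1}$ have opposite signs, and it contains $c\Phi_J$.

\smallskip
\emph{Case 2: $K=S$.} Now $W$ acts cocompactly on a hyperbolic space of dimension at least $2$. Choose a wall $Q$ and an ideal point $\omega$ of $Q$ which belongs to no other wall. In dimension $2$ either end of $Q$ will do, since a cocompact group has no parabolic elements. In higher dimension we only have to avoid countably many proper subspheres of $\partial Q$.

Take a vertex of full type which is not on $Q$. One of the chambers at this vertex is separated from $\omega$ by all the walls through the vertex. After a translation by $W$, it is the fundamental chamber. Let $\sigma$ be a ray from a generic point of this chamber to $\omega$; it does not meet $Q$. Let $w_n$ index the successive chambers met by $\sigma$. After dropping finitely many, each $N(w_n)$ contains a star.

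Let $\sigma'\subseteq Q$ be a ray to $\omega$ whose origin is on no other wall. Let $\mathcal F$ be the finite set of walls, other than $Q$, which separate the origins of $\sigma$ and $\sigma'$. Consider a star all of whose walls cross $\sigma$. If none of them is in $\mathcal F$, they all cross $\sigma'$. They then separate two chambers $u$ and $uk$ which have facets in $Q$ and lie on the same side of $Q$. So $k$ sends a simple root to a simple root and $N(k)$ contains a star, against Lemma \ref{L:star} c).

Hence the star has a wall $Q'\in\mathcal F$, and each of its walls meets both $Q'$ and $\sigma$. Since $\omega\notin\partial Q'$, all geodesic segments from $Q'$ to $\sigma$ meet a fixed compact set. Only finitely many walls meet this set, which proves (A).

For large $n$ the chambers $w_n$ lie in one region cut out by the walls of $\Lambda$. This region contains the part of a neighbourhood of $\omega$ on one side of $Q$. So it contains arbitrarily large balls, and hence a closed chamber $c$ in its interior. This $c$ proves (B).
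\end{proof}

\section{The product formula}\label{S:main}
Let $J$ be full. We call $(p,r)$ a \emph{separating pair} of type $J$ if
\begin{itemize}
\item $p$, $r$ and all terms of $H_pH_r$ have left and right descent set $J$;
\item $t_pt_r=t_{p*r}$.
\end{itemize}
Both conditions are checked by one multiplication in $\HH$.

For example, let the Coxeter graph be the path $s_1,s_2,s_3,s_4$ with labels $\infty,3,\infty$. Then $\nu=3$ and $J=\{s_2,s_3\}$. Put $x=w_J\cdot s_1s_2s_1$, $y=s_4s_3s_4\cdot w_J$, $p=x\cdot w_J$ and $r=w_J\cdot y$. All roots of $N(x^{-1})$ involve $\alpha_{s_1}$, so $H_xH_{uy}=H_{x\cdot u\cdot y}$ for $u\in W_J$. The formula in the proof of Lemma \ref{L:concat} shows that $(p,r)$ is a separating pair.

The following is our main result.

\begin{theorem}\label{T:product}
Every indefinite Coxeter group has a separating pair $(p,r)$, of some full type $J$. For any such pair, let $w=g_0*g_1*\cdots*g_k$, where $p$ is a suffix of $g_0,\dots,g_{k-1}$ and $r$ is a prefix of $g_1,\dots,g_k$. Then
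$$C_w=\pi_J^{-k}\,C_{g_0}C_{g_1}\cdots C_{g_k}.$$
In particular, with $m=p*r$, we have $C_{x\cdot m\cdot y}=\pi_J^{-1}C_{x\cdot p}\,C_{r\cdot y}$ whenever the lengths add.
\end{theorem}

Put $c(x,g,z):=[H_z](H_xC_g)$. By Proposition \ref{P:gobet} it lies in $\N[v^{\pm1}]$.

\begin{corollary}\label{C:rule}
Let $w$ be as in Theorem \ref{T:product}. For every $u\in W$,
$$v^{l(w)-l(u)}P_{u,w}(q)=\sum_{x_1,\dots,x_k\in W^J}c(\epsilon,g_0,x_1w_J)\,c(x_1,g_1,x_2w_J)\cdots c(x_k,g_k,u).$$
No cancellation occurs in this sum.
\end{corollary}
\begin{proof}
An element $h\in\HH C_{w_J}$ equals $\sum_{x\in W^J}([H_{xw_J}]h)\,H_xC_{w_J}$. This applies to $h=H_{x'}C_{g_i}$ for $i<k$. Moreover $C_{w_J}C_{g_i}=\pi_JC_{g_i}$ for $i>0$. Now multiply out the formula of Theorem \ref{T:product} from left to right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:product}]
We begin with the formula. By induction we may assume that $k=1$, $g_0=x\cdot p$ and $g_1=r\cdot y$. Then $x\in W^J$ and $y\in{}^JW$. Every term $z$ of $H_pH_r$ has both descent sets equal to $J$, so two applications of Lemma \ref{L:concat} give $H_xH_zH_y=H_{xzy}$. Therefore
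$$H_{g_0}H_{g_1}=\sum_zf_{p,r,z}H_{xzy}.$$
Hence $t_{g_0}t_{g_1}=t_w$, and the formula follows from Lemma \ref{L:satake}.

We turn to existence. If $\nu=1$, all labels are $\infty$ and there are three distinct generators $s,t,u$. Since $H_{sts}H_{sus}=H_{stus}+\xi H_{stsus}$, the pair $(sts,sus)$ is separating.

Let $\nu\ge2$. Take $J$ from Lemma \ref{L:approx} and $R$ from Lemma \ref{L:lock}. Let $\Lambda$ be the union of the sets $N(u)$ with $l(u)\le R+1$, and choose $y$ and $c$ as in (\ref{E:approx}). Since $c\Phi_J$ misses $\Lambda$, we may replace $c$ by the longest element of $cW_J$. Put $x=y^{-1}$ and $p=c^{-1}$, and let $r$ be the element which Lemma \ref{L:lock} attaches to $x$.

If $l(u)\le R$ and $s\in S$, then $u\alpha_s\in\pm\Lambda$. So (\ref{E:approx}) gives
\begin{equation}\label{E:desc}
D_R(pu)=D_R(xu)\qquad\text{for }l(u)\le R.
\end{equation}
In particular $D_R(p)=J$. Multiplying by the letters of $r$ one at a time, we deduce that
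$$H_xH_r=\sum_{u\le r}e_uH_{xu},\qquad H_pH_r=\sum_{u\le r}e_uH_{pu}$$
with the same coefficients $e_u$. By (\ref{E:desc}) and the choice of $r$, all terms of $H_pH_r$ have right descent set $J$.

For $s\in J$ the root $c\alpha_s$ is negative and lies outside $\pm\Lambda$. So $(pu)^{-1}\alpha_s=u^{-1}c\alpha_s$ is negative for all $u\le r$. Hence $p$ and all terms of $H_pH_r$ have left descent set $J$.

Finally, $y$ is primitive, so $\|t_xt_r\|^2=\langle t_r,t_yt_{y^{-1}}t_r\rangle=1$. Thus exactly one $e_u$ has degree $\nu$, and it is monic. So $t_pt_r$ is a single basis element, which is $t_{p*r}$ by Lemma \ref{L:concat}.
\end{proof}

\begin{remark}
Irreducible affine Weyl groups have no separating pair. There the $t_x$ with $D_L(x)=D_R(x)=J$ multiply like irreducible representations of a simple algebraic group \cite{Lusztig83}, and a tensor product of two nontrivial ones is reducible.
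\end{remark}

\begin{remark}
Let $I\subseteq S$ and $w\in{}^IW$. The parabolic polynomials $P^{I,q}_{u,w}$ of \cite{Deodhar87} are, up to powers of $v$, the coordinates of $1\otimes C_w$ in the module induced from the sign character of $W_I$. So Theorem \ref{T:product} expresses them through the same factors $C_{g_i}$, for every $I$. We make no claim of termwise positivity in this case.
\end{remark}

\section{Kazhdan--Lusztig polynomials of almost all elements}\label{S:generic}
Let $W$ be infinite, let $b_n$ be the number of its elements of length $n$, and let $\lambda=\lim b_n^{1/n}$. The sequence $(b_n)$ is submultiplicative and has a rational generating function \cite[\S7.1]{BB}. Hence
\begin{equation}\label{E:growth}
\lambda^n\le b_n\le(n+2)^{O(1)}\lambda^n.
\end{equation}
The next result is a form of growth tightness (compare \cite{Yang}). We need it for exact factors.

\begin{proposition}\label{P:gap}
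Let $W$ be indefinite, let $J$ be full, and let $D_L(z)=D_R(z)=J$. Let $E$ be the set of elements of which $z$ is not a factor, and let $e_n$ count those of length $n$. Then $e_n=O(\theta^n\lambda^n)$ for some $\theta<1$.
\end{proposition}
\begin{proof}
Take $a$ and $D$ from Lemma \ref{L:pingpong}, and let $g=w_J\cdot a\cdot w_J$. Suppose that $w=x\cdot g\cdot y$ and that $u$ is a prefix of $w$. Put $x'=xw_J$ and $x''=x'a$. We claim that either $x'$ is a prefix of $u$, or $u$ is a prefix of $x''$.

If $x'^{-1}u\in D$, the first holds by Lemma \ref{L:concat}. Otherwise $x''^{-1}u\in D$, so $u^{-1}x''\in W^J$. Lemma \ref{L:concat} then gives $l(u^{-1}w)=l(u^{-1}x'')+l(x''^{-1}w)$. This says that $l(x'')=l(u)+l(u^{-1}x'')$, which proves the claim.

Let $z^+=g*z*g$. Call a prefix $x$ of $w$ \emph{marked} if $x\cdot z^+$ is also a prefix. Let $x$ be marked, and let $u,u'$ be prefixes of $w$ with $l(u)\le l(x)$ and $l(u')\ge l(xz^+)$. The claim, applied to both copies of $g$, shows that
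\begin{equation}\label{E:marked}
u\text{ is a prefix of }xw_Ja,\qquad xw_Ja\cdot z\text{ is a prefix of }u'.
\end{equation}
In particular $z$ is a factor of $u^{-1}u'$.

For $y\in E$ let $\hat y$ be the longest element of $W_JyW_J$. It arises from $y$ by adding at most $\nu$ letters at each end. To $(y_1,\dots,y_k)\in E^k$ associate
$$w=\hat y_1*z^+*\hat y_2*z^+*\cdots*\hat y_k*z^+.$$
A reduced word of $w$ consists of words for the $y_i$ and at most $\kappa k$ further letters, with $\kappa$ constant. By (\ref{E:marked}), for a marked prefix $x$ the range of positions from $l(x)$ to $l(xz^+)$ cannot lie within one $y_i$. So $l(x)$ takes $O(k)$ values. By (\ref{E:marked}) again, the marked prefixes of length $l(x)$ are all prefixes of $xw_Ja$, so their number is bounded.

Thus $w$ has $O(k)$ marked prefixes. The $k$ marked prefixes visible in the definition of $w$ determine the $\hat y_i$. Therefore our map is at most $M^k$-to-one, for a constant $M$.

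Let $E(t)=\sum e_nt^n$. For $0<t<1/\lambda$ and all $k$ we obtain
$$\big(t^\kappa E(t)/M\big)^k\le\sum_nb_nt^n<\infty.$$
Hence $E(t)\le Mt^{-\kappa}$, and so $E(1/\lambda)$ is finite. Thus $e_n<\lambda^n$ for some $n\ge1$. As $E$ is closed under taking factors, $(e_n)$ is submultiplicative, and the result follows.
\end{proof}

Now let $W$ be arbitrary. For each indefinite component fix a separating pair and the corresponding element $m$. Let $A>0$, let $w$ have length $n$, and put $L=\lceil A\log(n+2)\rceil$. In each indefinite component take the lexicographically first reduced word of the component of $w$. We call $w$ \emph{$A$-regular} if any $L$ consecutive letters of each of these words give an element having the corresponding $m*m$ as a factor. The second copy of $m$ is used only in Section \ref{S:poincare}.

\begin{theorem}\label{T:generic}
Let $W$ be infinite. For every $\delta>0$ there is $A$ such that, among the elements of length $n$, the proportion which are not $A$-regular is $O(n^{-\delta})$. If $W$ is indefinite, every $A$-regular element has a factorization as in Theorem \ref{T:product} with $l(g_i)\le2L$ for all $i$.
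\end{theorem}
\begin{proof}
An element which is not $A$-regular has the form $x\cdot e\cdot y$, where $e$ lies in an indefinite component, has length $L$, and has no factor $m*m$. The growth rate of a component is at most $\lambda$. By (\ref{E:growth}) and Proposition \ref{P:gap}, the proportion of such elements is at most $(n+2)^{O(1)}\theta^L$, with constants independent of $A$. This is $O(n^{-\delta})$ for large $A$.

For the second assertion, cut the reduced word into blocks of length $L$ and a shorter remainder. Write each block as $x\cdot(p*r*p*r)\cdot y$, and split it between each $p$ and the following $r$.
\end{proof}

Let $w$ be factored in this way, and let $u\in W$. Given $x_1,\dots,x_k\in W^J$, denote by $c_0,\dots,c_k$ the factors of the corresponding summand in Corollary \ref{C:rule}. Let $\mathcal M(u,w)$ be the set of tuples
$$\tau=(x_1,\dots,x_k;\ j_0,\dots,j_k;\ n_0,\dots,n_k),$$
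with $j_i,n_i\in\Z$, such that $n_i$ is at least $1$ and at most the coefficient of $v^{j_i}$ in $c_i$. Put $\operatorname{st}(\tau)=\frac12\big(l(w)-l(u)-\sum j_i\big)$. Corollary \ref{C:rule} becomes
\begin{equation}\label{E:rule}
P_{u,w}(q)=\sum_{\tau\in\mathcal M(u,w)}q^{\operatorname{st}(\tau)}.
\end{equation}

\begin{theorem}\label{T:rule}
Fix a Coxeter system of finite rank and a number $A$. Elements are given as words in $S$.
\begin{enumerate}
\item[a)] Whether $w$ is $A$-regular can be decided in polynomial time.
\item[b)] For $A$-regular $w$ and all $u$ and $i$, the coefficient of $q^i$ in $P_{u,w}$ counts objects of polynomial size which can be recognized in polynomial time. That is, it is a $\#\mathrm P$ function on these inputs.
\item[c)] If $W$ is word-hyperbolic, then for $A$-regular $w$ and all $u$ the polynomial $P_{u,w}$ can be computed in polynomial time.
\end{enumerate}
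\end{theorem}
\begin{proof}
Products, descents and normal forms can be computed in polynomial time in the geometric representation, which is defined over a fixed number field. An element $g$ of length at most $2L$ has at most $2^{2L}=(n+2)^{O(1)}$ elements below it. So we can list its factors in polynomial time. This proves a), and it produces a definite factorization as in Theorem \ref{T:generic}.

Kazhdan--Lusztig polynomials are multiplicative over the components of $W$, so we treat one component at a time. In a finite or affine component the interval below $w$ has polynomial size, and the usual recursion computes $P_{u,w}$ in polynomial time.

In an indefinite component that recursion computes each $C_{g_i}$ in polynomial time. Each $H_xH_y$ with $y\le g_i$ has at most $2^{2L}$ terms, so each $c(x,g_i,z)$ can be computed in polynomial time. In a nonzero summand the $x_i$ have length at most $\sum l(g_j)$. Hence the elements of $\mathcal M(u,w)$ have polynomial size and can be recognized in polynomial time. Now b) follows from (\ref{E:rule}).

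By Theorem \ref{T:product}, part c) follows from the next lemma.
\end{proof}

\begin{lemma}
Let $W$ be word-hyperbolic. Given $u\in W$ and elements $h_1,\dots,h_k\in\HH$ written out in the basis $\{H_y\}$, the coefficient $[H_u](h_1\cdots h_k)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
The answer has polynomial degree and bit size. By interpolation and Chinese remaindering we may work over a prime field of polynomial size, with $v$ specialized.

The lexicographically first reduced words form an automatic structure \cite{BrH}. For $h\in\HH$ let $\varphi_h$ be the function on words which takes the value $[H_z]h$ on the normal form of $z$ and vanishes elsewhere. We store $\varphi_h$ as a weighted automaton. Linear combinations are formed by direct sums. The coefficient $[H_z](hH_s)$ is $[H_{zs}]h$, plus $\xi[H_z]h$ if $zs<z$. So a product with the multiplier automaton of $s$ yields an automaton for $\varphi_{hH_s}$.

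After each operation we minimize. This takes polynomial time and reduces the number of states to the rank of the Hankel matrix $(\varphi_h(\mathbf x\mathbf y))_{\mathbf x,\mathbf y}$ (see \cite[Chap.~2]{BR}). It remains to bound this rank for the partial sums and products $h$ which occur.

Each such $h$ is a sum over the paths of an acyclic directed graph with a polynomial number $M$ of vertices, whose edges are labelled by scalars or by generators $H_s$. If $\mathbf x\mathbf y$ is a normal form, representing $x\cdot y$, then (\ref{E:f}) gives
$$\varphi_h(\mathbf x\mathbf y)=[H_y](H_{x^{-1}}h).$$
This is a weighted sum over paths of the graph, each accompanied by a walk of length at most $M$ from $x^{-1}$ to $y$ in the Cayley graph, with pauses allowed. The weight of a step depends only on the edge and on the two ends of the step.

The identity lies on a geodesic from $x^{-1}$ to $y$. By hyperbolicity each walk therefore enters a ball $\mathcal B$ about $\epsilon$ of radius $O(\log M)$ \cite[Proposition III.H.1.6]{BH}. Cutting at the first entry writes the sum as $\sum_jA_j(x)A'_j(y)$, with at most $M\,\#\mathcal B$ summands. So the Hankel matrix is the entrywise product of a matrix of rank $M^{O(1)}$ with the Hankel matrix of the regular language of normal forms. The latter has bounded rank, and the lemma follows.
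\end{proof}

\section{Poincar\'e polynomials}\label{S:poincare}
Let $F_w(q)=\sum_{u\le w}q^{l(u)}P_{u,w}(q)$. When $W$ is the Weyl group of a Kac--Moody group, its coefficients are the intersection homology Betti numbers of the Schubert variety of $w$. For boolean elements of groups whose graph is a tree, Mongelli \cite{Mongelli} factored $F_w$ over the essential components of a diagram. Here is the corresponding statement for almost all elements. Put $W_J(q)=\sum_{u\in W_J}q^{l(u)}$.

\begin{proposition}\label{P:poincare}
Let $w$ be as in Theorem \ref{T:product}. Then
$$F_w(q)=F_{g_0}(q)\prod_{i=1}^k\frac{F_{g_i}(q)}{W_J(q)},$$
and all factors lie in $\N[q]$. In any Coxeter group of finite rank, $F_w$ can be computed in polynomial time for $A$-regular $w$.
\end{proposition}
\begin{proof}
The character $H_s\mapsto v^{-1}$ sends $C_w$ to $v^{l(w)}F_w(q)$. Also $\pi_J=v^\nu W_J(q)$ and $l(w)=\sum l(g_i)-k\nu$. This gives the formula. For $i\ge1$ the polynomial $P_{u,g_i}$ depends only on the coset $W_Ju$, so the $i$-th factor is $\sum_{u\in{}^JW}q^{l(u)}P_{u,g_i}$. The last assertion follows as in the proof of Theorem \ref{T:rule}.
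\end{proof}

\begin{corollary}
Let $W$ be indefinite and let $w$ be $A$-regular of large length $n$. Regard the coefficients of $F_w(q)/F_w(1)$ as a probability distribution. Its distribution function differs uniformly by $O(n^{-1/2}\log^{3/2}n)$ from that of the normal law with the same mean and variance.
\end{corollary}
\begin{proof}
By Proposition \ref{P:poincare}, this is the distribution of a sum of independent variables with values in $[0,2L]$. In the factorization of Theorem \ref{T:generic}, at least $\lfloor n/L\rfloor$ of the $g_i$ are equal to $r*p$. We have $r*p\ne w_J$, since $(w_J,w_J)$ is not a separating pair. So each of these factors contributes the same positive variance, and the standard deviation of the sum is at least a constant times $\sqrt{n/L}$. The Berry--Esseen inequality bounds the error by a constant times $L/\sqrt{n/L}$.
\end{proof}

\end{document}
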